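\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\newtheorem{otherl}[otherth]{Lemma}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hi}{H^\infty}
\newcommand{\Bl}{\mathcal B}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title{The exact distance from a Bloch function to the Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $0<p<\infty$, the Bloch distance from a function to the Hardy space $H^p$ of the unit ball of $\Cn$ is shown to be equal, and not merely comparable, to the critical height of its level sets. A nearest point in the closure always exists. In the unit disk an exact formula is also obtained for $p=\infty$. It implies that a Bloch function is exactly as far from $\Hi$ as from the bounded harmonic functions. In higher dimensions these two distances are not even comparable.
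\end{abstract}

\maketitle

\section{Introduction.}

\noindent Write $\D$ for the unit disk, $\T$ for its boundary, and $H^p(\D)$, $0<p\le\infty$, for the usual Hardy spaces. An analytic function $f$ on $\D$ belongs to the Bloch space $\Bl(\D)$ when
$$\|f\|_{\Bl}=\sup_{z\in\D}\,(1-|z|^2)|f'(z)|$$
is finite. For a space of functions $X$, let $\dist(f,X)$ be the infimum of $\|f-g\|_{\Bl}$ over all $g\in X$.

\medskip

\noindent P.~Jones described the closure of $BMOA$ in $\Bl$ by means of the level sets of $(1-|z|^2)|f'(z)|$ (see \cite{GZ}). Monreal Gal\'an and Nicolau \cite{MN} did the same for $H^p\cap\Bl$ with $1<p<\infty$. Galanopoulos, Monreal Gal\'an and Pau \cite{GMP} extended this to all $0<p<\infty$ and to the unit ball. These arguments, and the variants known to me (for instance \cite{Zhao,MZ}), determine the distance only up to a multiplicative constant.

\noindent The case $p=\infty$, raised in \cite{ACP}, was recently settled in the disk by Hu and Zhou. Starting from an arc $I$, cut it into finitely many arcs, keep one of the three thirds of each, and repeat the operation on the arcs that remain. Let $s_k(f)$ be the supremum of $|f_E-f_I|$ over all arcs $I$ and all sets $E$ obtained in $k$ rounds, where $f_E$ is the boundary mean of $f$ on $E$. Let $h^\infty$ be the space of bounded harmonic functions, and for $F=F_1+\overline{F_2}$ with $F_1,F_2$ analytic put
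$$\|F\|_{\Bl}=\sup_{z\in\D}\,(1-|z|^2)\big(|F_1'(z)|+|F_2'(z)|\big).$$

\begin{otherth}[{\cite[Theorems 1.6 and 1.7]{HZ}}]\label{thHZ}
For $f\in\Bl(\D)$, the quantities $\dist(f,\Hi)$, $\dist(f,h^\infty)$ and $\lim_k s_k(f)/k$ are comparable.
\end{otherth}

\noindent Here too a constant is lost: for $f(z)=-\log(1-z)$ the limit is $\log3$, while $\dist(f,\Hi)=2$. The purpose of this paper is to obtain identities, for $0<p<\infty$ in every dimension and for $p=\infty$ in the disk.

\bigskip

\noindent Some notation is needed. Let $\Bn$ and $\Sn$ be the unit ball and sphere of $\Cn$, with normalized measures $v$ and $\sigma$. Set
$$d\lambda_n(z)=\frac{dv(z)}{(1-|z|^2)^{n+1}},\qquad dv_\beta(z)=c_\beta(1-|z|^2)^\beta\,dv(z),$$
where $v_\beta(\Bn)=1$, and write $V_h(\Omega)=\lambda_n(\Omega)$. The Bergman distance $\varrho$ is given by
\begin{equation}\label{cosh}
\cosh\varrho(z,w)=\frac{|1-\langle z,w\rangle|}{(1-|z|^2)^{1/2}(1-|w|^2)^{1/2}},
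\end{equation}
and $D(z,r)$ denotes the corresponding ball. Fix $\alpha>2$ and let
$$\Gamma(\zeta)=\Big\{z\in\Bn:|1-\langle z,\zeta\rangle|<\frac\alpha2(1-|z|^2)\Big\},\qquad\zeta\in\Sn.$$
With $Rf=\sum_kz_k\,\partial f/\partial z_k$, the area function of $f$ is
$$Af(\zeta)=\Big(\int_{\Gamma(\zeta)}(1-|z|^2)^2|Rf(z)|^2\,d\lambda_n(z)\Big)^{1/2}.$$

\begin{otherth}[{see \cite[Theorem 5.3]{Pau}}]\label{area}
Let $0<p<\infty$. A holomorphic function $f$ on $\Bn$ lies in $H^p(\Bn)$ exactly when $Af\in L^p(\Sn)$.
\end{otherth}

\noindent As in \cite{GMP}, the Bloch seminorm and the level sets in the ball are
$$\|f\|_{\Bl}=\sup_{z\in\Bn}(1-|z|^2)|Rf(z)|,\qquad\Omega_\eps(f)=\{z:(1-|z|^2)|Rf(z)|\ge\eps\}.$$
Define the critical height
$$\eps_p(f)=\inf\big\{\eps>0:\ V_h(\Gamma(\zeta)\cap\Omega_\eps(f))^{1/2}\in L^p(\Sn)\big\}.$$
The main theorem of \cite{GMP} says that $f$ is in the closure of $H^p\cap\Bl$ if and only if $\eps_p(f)=0$. Its proof gives $\dist(f,H^p\cap\Bl)\le C(n,p)\,\eps_p(f)$. The first result removes the constant.

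\begin{theorem}\label{main}
Let $n\ge1$, $0<p<\infty$ and $f\in\Bl(\Bn)$. Then
$$\dist(f,H^p\cap\Bl)=\eps_p(f).$$
Moreover, there is a function $g$ in the closure of $H^p\cap\Bl$ such that $\|f-g\|_{\Bl}=\eps_p(f)$.
\end{theorem}

\noindent For $n=1$ the same proof, with $f'$ in place of $Rf$, gives the result for the classical seminorm. An identity of this kind is known for the little Bloch space; see \cite{Per}.

\medskip

\noindent Level sets do not suffice for $p=\infty$, and a different quantity is needed. Return to the disk, with its classical seminorm. For $a\in\D$ and a probability measure $\mu$ with finite support in $\D$, put
$$\varrho(a,\mu)=\sup\Big\{\Big|\int h\,d\mu-h(a)\Big|:\ h\in\Bl(\D),\ \|h\|_{\Bl}\le1\Big\}.$$
If $\mu$ is the point mass at $w$, this is the hyperbolic distance $\varrho(a,w)$. Define
$$\eps_\infty(f)=\limsup_{\varrho(a,\mu)\to\infty}\frac{\big|\int f\,d\mu-f(a)\big|}{\varrho(a,\mu)}.$$

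\begin{theorem}\label{infty}
For every $f\in\Bl(\D)$,
$$\dist(f,\Hi)=\dist(f,h^\infty)=\max_{|\omega|=1}\dist\big(\re(\omega f),h^\infty\big)=\eps_\infty(f).$$
\end{theorem}

\noindent The quantity $\eps_\infty(f)$ is exact, though less explicit than the limit in Theorem \ref{thHZ}. The point of the theorem is that a single base point and a \emph{positive} measure are enough. With arbitrary complex coefficients an exact formula follows from the Hahn--Banach theorem, as Cao, He and Zhang showed \cite[Theorem 3.2]{CHZ}. With point masses alone the formula is false, by an example of Limani and Nicolau \cite[Theorem 1.4]{LN}. Theorem \ref{thHZ} is not used in the proof.

\noindent The case $p=\infty$, $n\ge2$ is not solved here. Proposition \ref{ball} shows that it cannot be reduced to approximation by bounded invariant harmonic functions.

\medskip

\noindent Both proofs rest on one observation: a change that is spread over a long hyperbolic distance costs almost nothing in the Bloch seminorm. The following estimate \cite[Theorem 1.12]{ZhuBn} is used repeatedly.

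\begin{otherl}\label{FR}
If $t>-1$ and $s>0$, then
$$\int_{\Bn}\frac{(1-|w|^2)^t\,dv(w)}{|1-\langle z,w\rangle|^{n+1+t+s}}\le C(1-|z|^2)^{-s},\qquad z\in\Bn.$$
\end{otherl}

\section{Proof of Theorem \ref{main}.}

\noindent Three more known estimates are required. Put
$$\Pi_\zeta(w)=\frac{1-|w|^2}{|1-\langle w,\zeta\rangle|}.$$

\begin{otherl}[{\cite[Lemma 2.5]{OF}}]\label{OF}
Let $s>-1$, $0<r,t<s+n+1$ and $r+t-s>n+1$. For $a,w\in\Bn$,
$$\int_{\Bn}\frac{(1-|z|^2)^s\,dv(z)}{|1-\langle z,a\rangle|^r|1-\langle z,w\rangle|^t}\le\frac{C}{|1-\langle w,a\rangle|^{r+t-s-n-1}}.$$
\end{otherl}

\begin{otherl}[\cite{Ar,Jev}]\label{AJ}
Let $s>0$ and $b>n\max(1,1/s)$. For every positive measure $\nu$ on $\Bn$,
$$\int_{\Sn}\Big(\int_{\Bn}\Pi_\zeta^b\,d\nu\Big)^sd\sigma(\zeta)\le C\int_{\Sn}\nu(\Gamma(\zeta))^s\,d\sigma(\zeta).$$
\end{otherl}

\begin{otherl}[{\cite[Lemma 2.27]{ZhuBn}}]\label{ratio}
Given $r>0$ and a real number $b$, there is $C$ such that
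$$\Big|\frac{(1-\langle w,z\rangle)^b}{(1-\langle w,z'\rangle)^b}-1\Big|\le C\varrho(z,z')$$
for all $w,z,z'\in\Bn$ with $\varrho(z,z')\le r$.
\end{otherl}

\noindent By a limiting argument, Lemma \ref{OF} also holds for $a\in\Sn$, and Lemma \ref{ratio} for $w\in\Sn$. Lemma \ref{ratio} also gives $(1-|z'|^2)/(1-|z|^2)=1+O(\varrho(z,z'))$ when $\varrho(z,z')\le r$.

\medskip

\noindent Fix $\beta=2+2n/p$. For $f\in\Bl$ and a measurable $\chi:\Bn\to[0,1]$, let
\begin{equation}\label{G}
G(z)=\int_{\Bn}\frac{\chi(w)\,Rf(w)}{(1-\langle z,w\rangle)^{n+1+\beta}}\,dv_\beta(w),
\end{equation}
and let $T_\chi f$ be the holomorphic function which vanishes at $0$ and has radial derivative $G-G(0)$. If $\chi\equiv1$, the reproducing formula gives $G=Rf$. In \cite{GMP}, $\chi$ is the characteristic function of a level set, and this is where the constant is lost. Here $\chi$ will vary slowly. The first lemma is a commutator estimate of the type used in \cite{BBCZ}.

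\begin{lemma}\label{slow}
If $|\chi(z)-\chi(w)|\le\varrho(z,w)/L$ for all $z,w\in\Bn$, then
$$(1-|z|^2)\,\big|R(T_\chi f)(z)-\chi(z)Rf(z)\big|\le C(n,p)\,\|f\|_{\Bl}/L,\qquad z\in\Bn.$$
\end{lemma}

\begin{proof}
The difference $G(z)-\chi(z)Rf(z)$ is the integral \eqref{G} with $\chi(w)$ replaced by $\chi(w)-\chi(z)$. Since $\varrho\le\cosh\varrho$, formula \eqref{cosh} and Lemma \ref{FR} with $t=\beta-3/2$, $s=1/2$ give
$$|G(z)-\chi(z)Rf(z)|\le\frac{C\|f\|_{\Bl}}{L(1-|z|^2)^{1/2}}\int_{\Bn}\frac{(1-|w|^2)^{\beta-3/2}}{|1-\langle z,w\rangle|^{n+\beta}}\,dv(w)\le\frac{C\|f\|_{\Bl}}{L(1-|z|^2)}.$$
As $Rf(0)=0$, the case $z=0$ reads $|G(0)|\le C\|f\|_{\Bl}/L$. The lemma follows.
\end{proof}

\begin{lemma}\label{thick}
Let $\eps>\eps_p(f)$ and $L>0$. If $\chi$ vanishes outside $S=\{z:\varrho(z,\Omega_\eps(f))<L\}$, then $T_\chi f\in H^p$.
\end{lemma}

\begin{proof}
Constants may depend here on $f$, $\eps$ and $L$. Let $g=T_\chi f$. The first step is the computation of \cite{GMP}. By \eqref{G}, the Cauchy--Schwarz inequality and Lemma \ref{FR},
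$$(1-|z|^2)|Rg(z)|^2\le C\int_S\frac{(1-|w|^2)^{\beta-1}}{|1-\langle z,w\rangle|^{n+1+\beta}}\,dv(w).$$
On $\Gamma(\zeta)$ one has $(1-|z|^2)^{-n}\le C(1-|z|^2)^{\beta+1}|1-\langle z,\zeta\rangle|^{-n-1-\beta}$. Hence Fubini's theorem and Lemma \ref{OF}, with $s=\beta+1$ and $r=t=n+1+\beta$, yield
\begin{equation}\label{Ag}
Ag(\zeta)^2\le C\int_S\Pi_\zeta^{n+\beta}\,d\lambda_n.
\end{equation}

\noindent It remains to replace $S$ by a level set. By the reproducing formula and Lemmas \ref{ratio} and \ref{FR},
$$\big|(1-|z|^2)Rf(z)-(1-|z'|^2)Rf(z')\big|\le C\varrho(z,z')\qquad\text{if }\varrho(z,z')\le1.$$
Fix $\eps'$ with $\eps_p(f)<\eps'<\eps$. There is then $0<r<1$ such that $D(z,r)\subset\Omega_{\eps'}(f)$ for all $z\in\Omega_\eps(f)$. So for $w\in S$, the set $D(w,L+1)\cap\Omega_{\eps'}(f)$ has hyperbolic volume at least $V_h(D(0,r))$. On this set $\Pi_\zeta$ is comparable to $\Pi_\zeta(w)$, by Lemma \ref{ratio}. Therefore
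$$\Pi_\zeta(w)^{n+\beta}\le C\int_{D(w,L+1)\cap\Omega_{\eps'}(f)}\Pi_\zeta^{n+\beta}\,d\lambda_n,\qquad w\in S.$$
Integrate in $w$. All balls of radius $L+1$ have the same hyperbolic volume, so by Fubini's theorem \eqref{Ag} holds with $\Omega_{\eps'}(f)$ in place of $S$. Lemma \ref{AJ}, with $s=p/2$, $b=n+\beta$ and $\nu$ the restriction of $\lambda_n$ to $\Omega_{\eps'}(f)$, gives $Ag\in L^p(\Sn)$. Theorem \ref{area} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is the argument of \cite{MN}. If $g\in H^p\cap\Bl$ and $\eta=\eps-\|f-g\|_{\Bl}>0$, then $(1-|z|^2)|Rg(z)|\ge\eta$ on $\Omega_\eps(f)$. Thus $V_h(\Gamma(\zeta)\cap\Omega_\eps(f))\le\eta^{-2}Ag(\zeta)^2$, and so $\eps_p(f)\le\dist(f,H^p\cap\Bl)$.

\medskip

\noindent For the converse, let $d=\eps_p(f)$ and $M=\|f\|_{\Bl}$, so that $d\le M$. I claim that for each $\delta>0$ there is $g\in H^p\cap\Bl$ with $g(0)=0$ and
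\begin{equation}\label{step}
\|f-g\|_{\Bl}\le d+\delta,\qquad\|g\|_{\Bl}\le M-d+\delta.
\end{equation}
Put $\eps=d+\delta/2$. If $\Omega_\eps(f)$ is empty, take $g=0$. Otherwise take $g=T_\chi f$ with
$$\chi(z)=\Big(1-\frac dM\Big)\max\Big\{0,\ 1-\frac{\varrho(z,\Omega_\eps(f))}{L}\Big\},$$
where $L$ is so large that the bound in Lemma \ref{slow} is below $\delta/2$. By Lemma \ref{thick}, $g\in H^p$. The function $(1-\chi(z))(1-|z|^2)|Rf(z)|$ is at most $d$ on $\Omega_\eps(f)$ and at most $\eps$ elsewhere. Also $\chi(z)(1-|z|^2)|Rf(z)|\le M-d$ everywhere. Now \eqref{step} follows from Lemma \ref{slow}, and the distance formula is proved.

\medskip

\noindent By that formula, subtracting a function of $H^p\cap\Bl$ does not change $\eps_p$. Let $f_0=f$ and $f_k=f_{k-1}-g_k$, where $g_k$ is obtained by applying \eqref{step} to $f_{k-1}$ with $\delta=2^{-k}$. Then $\|f_k\|_{\Bl}\le d+2^{-k}$ and $\|g_{k+1}\|_{\Bl}\le2^{-k}+2^{-k-1}$ for $k\ge1$. Hence $\sum g_k$ converges in $\Bl$ to a function $g$ in the closure of $H^p\cap\Bl$, and $\|f-g\|_{\Bl}=d$.
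\end{proof}

\section{The case $p=\infty$.}

\noindent Until Proposition \ref{ball}, let $n=1$ and use the classical seminorm. The proof of Theorem \ref{infty} has three stages. Duality first produces approximants which are bounded in one direction. These are pasted along dyadic trees into a bounded function that is almost analytic. Finally the antianalytic part is removed.

\begin{lemma}\label{oneside}
Let $f\in\Bl$, $\eps>\eps_\infty(f)$ and $\kappa>0$. There is $T>0$ with the following property. For every $a\in\D$ and $\omega\in\T$ there is $g\in\Bl$ such that $g(a)=0$, $\|f-g\|_{\Bl}\le\eps$, and
$$\re\big(\overline\omega g(z)\big)\le-\kappa\qquad\text{whenever }|g(z)|\ge T.$$
\end{lemma}

\begin{proof}
Fix $\eps_0$ with $\eps_\infty(f)<\eps_0<\eps$. Since $|\int f\,d\mu-f(a)|\le\|f\|_{\Bl}\,\varrho(a,\mu)$, there is $K>0$ such that
\begin{equation}\label{K}
\Big|\int f\,d\mu-f(a)\Big|\le K+\eps_0\,\varrho(a,\mu)\qquad\text{for all }a\text{ and }\mu.
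\end{equation}
The set $X=\{g\in\Bl:g(a)=0,\ \|f-g\|_{\Bl}\le\eps_0\}$ is convex, and it is compact for locally uniform convergence. It contains a function $g_0$ with $\re(\overline\omega g_0)\le K$ on $\D$. Indeed, suppose not. By compactness there are points $z_1,\dots,z_m$ such that the compact convex set
$$\big\{\big(\re(\overline\omega g(z_i))\big)_{i=1}^m:\ g\in X\big\}$$
misses $(-\infty,K]^m$. A separating functional has nonnegative coefficients. It therefore gives a probability measure $\mu$ on these points with $\int\re(\overline\omega g)\,d\mu>K$ for all $g\in X$. The minimum of this integral over $X$ equals
$$\re\Big(\overline\omega\Big(\int f\,d\mu-f(a)\Big)\Big)-\eps_0\,\varrho(a,\mu),$$
which contradicts \eqref{K}.

\medskip

\noindent Let $W=K-\overline\omega g_0$, so that $\re W\ge0$. For $\tau>0$ let $\Phi=W/(W+\tau)$. Then
$$|\Phi|\le1,\qquad\re\Phi\ge|\Phi|^2,\qquad|\Phi'|\le|g_0'|/\tau,\qquad0<\Phi(a)\le K/\tau.$$
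Put $B=4(\kappa+K+1)$, and choose $\tau$ so that $BK\le\tau$ and $B(\|f\|_{\Bl}+\eps_0)\le\tau(\eps-\eps_0)$. The function
$$g=g_0-\omega B\,(\Phi-\Phi(a))$$
vanishes at $a$ and satisfies $\|f-g\|_{\Bl}\le\eps$. Let $T=\tau+K+2B$. If $|g(z)|\ge T$, then $|W(z)|\ge\tau$, so $|\Phi(z)|\ge1/2$ and $\re(\overline\omega g(z))\le K+1-B/4=-\kappa$.
\end{proof}

\noindent The second stage uses the martingale of a Bloch function. For an arc $I$ of normalized length $|I|$ and center $\zeta_I$, put $z_I=(1-|I|)\zeta_I$ and
$$h_I=\lim_{r\to1}\frac1{|I|}\int_Ih(r\zeta)\,d\sigma(\zeta),\qquad h\in\Bl.$$
If $\zeta',\zeta''$ are the endpoints of $I$, the $r$-derivative of the integral is $(h(r\zeta'')-h(r\zeta'))/(2\pi ir)$. For $1-r\le|I|/2$ its modulus is at most $C\|h\|_{\Bl}\log(2|I|/(1-r))$. Hence the limit exists, it varies continuously as $I$ is rotated, and $|h_I-h(z_I)|\le C\|h\|_{\Bl}$. Let $I_\pm$ be the two halves of $I$, and put $\Delta_Ih=h_{I_+}-h_I=h_I-h_{I_-}$. It follows that there is an absolute constant $C_0$ such that
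\begin{equation}\label{means}
|\Delta_Ih|\le C_0\|h\|_{\Bl},\qquad|h_I-h(z)|\le C_0\|h\|_{\Bl}\quad\text{if }\varrho(z,z_I)\le1.
\end{equation}

\noindent For $t\in[0,1)$, let $\mathcal D^t=\bigcup_{m\ge0}\mathcal D^t_m$ be the dyadic grid with origin $e^{2\pi it}$, where $\mathcal D^t_m$ consists of the $2^m$ arcs of generation $m$. Averaging over $t$ is the device of Garnett and Jones \cite{GJ}, also used in \cite{NS,HZ}. To make the loss of constants disappear, I average over a second parameter as well. Fix an integer $\ell\ge2$ and let $L=\ell^2$. For $j\in\{0,\dots,L-1\}$, call a generation $m$ \emph{marked} if $m=0$ or $m\equiv j\pmod L$. Write $\Av$ for the average $L^{-1}\sum_j\int_0^1dt$.

\noindent The Poisson integral of $u\in L^\infty(\T)$ can be written as $u_++\overline{u_-}$, with $u_\pm$ analytic and $u_-(0)=0$. If $\psi_z(\zeta)=(1-|z|^2)\overline\zeta/(1-z\overline\zeta)^2$, then
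\begin{equation}\label{psi}
\int_\T u\,\psi_z\,d\sigma=(1-|z|^2)u_+'(z),\qquad\int_\T u\,\overline{\psi_z}\,d\sigma=(1-|z|^2)\overline{u_-'(z)}.
\end{equation}
Fix $z\in\D$ and set $\gamma_I=\int_{I_+}\psi_z\,d\sigma-\int_{I_-}\psi_z\,d\sigma$. Choose $k\ge0$ with $2^{-k-1}<1-|z|\le2^{-k}$, and $\zeta_0\in\T$ with $z=|z|\zeta_0$. Let $I_m$ be the arc of $\mathcal D_m^t$ containing $\zeta_0$. Let $m_0\le k<m_1$ be consecutive marked generations. The \emph{block} $\mathcal Q$ of $z$ consists of the arcs of $\mathcal D^t$ contained in $I_{m_0}$ whose generation lies in $[m_0,m_1)$.

\begin{lemma}\label{block}
For every $t$ the series $\sum_{I\in\mathcal D^t}|\gamma_I|$ converges, uniformly in $t$, and for $h\in\Bl$
\begin{equation}\label{haar}
\sum_{I\in\mathcal D^t}\gamma_I\,\Delta_Ih=(1-|z|^2)h'(z),\qquad\sum_{I\in\mathcal D^t}\overline{\gamma_I}\,\Delta_Ih=0.
\end{equation}
Moreover, $\Sigma=\sum_{I\in\mathcal D^t\setminus\mathcal Q}|\gamma_I|$ satisfies $\Av\Sigma\le C/\ell$, with $C$ absolute.
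\end{lemma}

\begin{proof}
The derivative of $\psi_z$ along $\T$ has $L^1$ norm at most $C2^k$. Therefore
\begin{equation}\label{fine}
\sum_{I\in\mathcal D^t_m}|\gamma_I|\le C\,2^{k-m},
\end{equation}
which gives the convergence. For the dilations $h(r\,\cdot)$, the identities \eqref{haar} follow from \eqref{psi} and the Haar expansion. The general case follows as $r\to1$, by \eqref{means} and dominated convergence.

\noindent Let $\eta_m=\int_{\T\setminus I_m}|\psi_z|\,d\sigma$. For fixed $\zeta$, the set of $t$ for which $\zeta\notin I_m$ has measure at most $\min(1,2^m|\zeta-\zeta_0|)$. Since $|\psi_z|$ is the Poisson kernel at $z$,
\begin{equation}\label{eta}
\int_0^1\eta_m\,dt\le2^{m/2}\int_\T|\zeta-\zeta_0|^{1/2}|\psi_z(\zeta)|\,d\sigma(\zeta)\le C\,2^{(m-k)/2}.
\end{equation}
As $\psi_z$ has mean zero,
$$\sum_{I\in\mathcal D^t_m}|\gamma_I|\le\sum_{J\in\mathcal D^t_{m+1}}\Big|\int_J\psi_z\,d\sigma\Big|\le2\eta_{m+1}.$$
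Together with \eqref{fine} and \eqref{eta}, this shows that
\begin{equation}\label{gen}
\int_0^1\sum_{I\in\mathcal D^t_m}|\gamma_I|\,dt\le C\,2^{-|m-k|/2}.
\end{equation}
At most $2\ell+1$ values of $j$ are congruent modulo $L$ to an integer of $[k-\ell,k+\ell]$. For these, use $\int_0^1\Sigma\,dt\le C$. For any other $j$ one has $m_1>k+\ell$, and either $m_0<k-\ell$ or $m_0=0$; in the latter case $\eta_{m_0}=0$. An arc of generation $m$ with $|m-k|\le\ell$ which is not in $\mathcal Q$ is then disjoint from $I_{m_0}$. Hence
$$\Sigma\le\sum_{|m-k|>\ell}\ \sum_{I\in\mathcal D^t_m}|\gamma_I|+(2\ell+1)\,\eta_{m_0},$$
and $\int_0^1\Sigma\,dt\le C\ell\,2^{-\ell/2}$ by \eqref{gen} and \eqref{eta}. Thus $\Av\Sigma\le C(\ell/L+\ell\,2^{-\ell/2})\le C/\ell$.
\end{proof}

\noindent The statement needed for the last stage also follows from Theorem \ref{thHZ}. The direct proof below combines Wolff's duality argument for the corona theorem \cite[Chapter VIII]{Gar} with a splitting modelled on Bourgain's work on Hardy martingales \cite{Bou}.

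\begin{lemma}\label{remove}
There is an absolute constant $C$ such that $\dist(u_+,\Hi)\le C\|u_-\|_{\Bl}$ for every $u\in L^\infty(\T)$.
\end{lemma}

\begin{proof}
Let $\delta=\|u_-\|_{\Bl}$. One may assume $\delta>0$. Put
$$d\nu(z)=\frac{2\log(1/|z|)}{1-|z|^2}\,dv(z),$$
so that $\nu\ge v$. Let $\varphi=q_1+\overline{q_2}$, where $q_1,q_2$ are analytic polynomials and $q_2(0)=0$. Write $X=\|\varphi\|_{L^1(\T)}$ and $Y=\int_\D|q_2'|\,d\nu$. Integration along radii, and the monotonicity of the integral means of $|q_2'|$, give $\|q_2\|_{H^1}\le\int_\D|q_2'|\,dv\le Y$. Hence $\|q_1\|_{H^1}\le X+Y$. By the Littlewood--Paley identity,
\begin{equation}\label{LP}
\int_\T u_+\varphi\,d\sigma=\int_\T u\varphi\,d\sigma-2\int_\D q_1'\,\overline{u_-'}\,\log\frac1{|z|}\,dv.
\end{equation}
Let $E=\{z\in\D:|q_1'(z)|>2|q_2'(z)|\}$. The set $\D\setminus E$ contributes at most $2\delta Y$ to the last term.

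\noindent To treat $E$, let $U=(|\varphi|^2+\eta^2)^{1/2}$ with $\eta>0$. The real differential of the harmonic map $\varphi$ has singular values $s_\pm=\big||q_1'|\pm|q_2'|\big|$. Direct differentiation gives
$$\Delta U\ge\frac{s_+^2+s_-^2}{U}-\frac{s_+^2|\varphi|^2}{U^3}\ge\frac{s_-^2}{U}.$$
On $E$ one has $s_-\ge|q_1'|/2$, so Green's formula yields
$$\int_E\frac{|q_1'|^2}{U}\log\frac1{|z|}\,dv\le8(X+\eta).$$
On the other hand, $|u_-'|^2\log(1/|z|)\,dv$ is a Carleson measure of norm at most $C\|u\|_\infty^2$ \cite[Chapter VI, Section 3]{Gar}. Since $U\le\eta+|q_1|+|q_2|$, Carleson's embedding theorem for $H^1$ gives
$$\int_\D U\,|u_-'|^2\log\frac1{|z|}\,dv\le C\|u\|_\infty^2(\eta+X+Y).$$
Apply the Cauchy--Schwarz inequality and let $\eta\to0$. The contribution of $E$ to \eqref{LP} is then at most $C\|u\|_\infty X^{1/2}(X+Y)^{1/2}$. Consequently
$$\Big|\int_\T u_+\varphi\,d\sigma\Big|\le MX+3\delta Y,\qquad M=C\big(\|u\|_\infty+\|u\|_\infty^2/\delta\big).$$

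\noindent Apply the Hahn--Banach theorem to the pairs $(\varphi,\overline{q_2'})$ in $L^1(\sigma)\oplus L^1(\nu)$. It provides $b\in L^\infty(\T)$ and $\phi\in L^\infty(\D)$, with $\|\phi\|_\infty\le3\delta$, such that
$$\int_\T(u_+-b)\,\varphi\,d\sigma=\int_\D\phi\,\overline{q_2'}\,d\nu\qquad\text{for all }\varphi.$$
The choices $\varphi=\zeta^k$, $k\ge1$, show that $b\in\Hi$. The choices $\varphi=\overline\zeta{}^{\,k}$, $k\ge1$, give the Taylor coefficients of $u_+-b$, and summing them one finds
$$(u_+-b)'(w)=\int_\D\phi(z)\,\frac{1+w\overline z}{(1-w\overline z)^3}\,d\nu(z).$$
The density of $\nu$ is integrable, and it is bounded for $|z|\ge1/2$. By Lemma \ref{FR}, $\|u_+-b\|_{\Bl}\le C\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infty}]
Taking real parts does not increase the harmonic seminorm, and $\|\re h\|_{\Bl}=\|h\|_{\Bl}$ for analytic $h$. So the maximum $d$ in the statement, which is attained by continuity in $\omega$, satisfies
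$$d\le\dist(f,h^\infty)\le\dist(f,\Hi).$$
Let $d'>d$. For each $\omega$ one can write $\re(\omega f)=U_\omega+\re h_\omega$, with $U_\omega$ real and bounded, $h_\omega$ analytic and $\|h_\omega\|_{\Bl}\le d'$. Hence
$$\re\Big(\omega\Big(\int f\,d\mu-f(a)\Big)\Big)\le2\|U_\omega\|_\infty+d'\varrho(a,\mu).$$
Using the $q$-th roots of unity, $q\ge3$, one obtains $\eps_\infty(f)\le d'/\cos(\pi/q)$. Thus $\eps_\infty(f)\le d$, and it remains to prove that $\dist(f,\Hi)\le\eps_\infty(f)$.

\medskip

\noindent Assume $\|f\|_{\Bl}\le1$, and fix $\eps$ with $\eps_\infty(f)<\eps\le2$. Put $c=3C_0$, and let $T$ be given by Lemma \ref{oneside} with $\kappa=2c+2$. Take a dense sequence $(a_i,\omega_i)$ in $\D\times\T$, and let $g_i$ be the corresponding functions. Then $\|g_i\|_{\Bl}\le3$. Fix $\ell$, let $L=\ell^2$ as above, and set $\Lambda=T+2c+cL$.

\noindent For fixed $t$ and $j$, I attach to each $I\in\mathcal D^t$ a number $N_I$ and a function $g^I$ from the sequence $(g_i)$. Some arcs will be called \emph{starting} arcs. The idea is to choose, at each starting arc, a function that pushes $N$ back towards the origin, as in Blackwell's approachability theorem \cite{Bla}. The circle is a starting arc, and $N_\T=0$. The rules are as follows.
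\begin{itemize}
\item[(i)] If $S$ is a starting arc, then $g^S=g_i$, where $i$ is the first index such that $\varrho(a_i,z_S)\le1$ and $\big|N_S-|N_S|\,\omega_i\big|\le|N_S|/\Lambda$.
\item[(ii)] $N_{I_\pm}=N_I\pm\Delta_Ig^I$.
\item[(iii)] Let $J$ be a half of $I$, and let $S$ be the smallest starting arc containing $I$. Then $J$ is a starting arc if its generation is marked and $|N_J-N_S|\ge T+2c$. Otherwise $g^J=g^I$.
\end{itemize}
By induction on the generation, the numbers and indices attached to each position in the tree are Borel functions of $t$.

\medskip

\noindent The numbers $N_I$ are uniformly bounded. To see this, let $J$ and $S$ be as in (iii), let $g=g^S=g_i$, and put $w=N_J-N_S=g_J-g_S$. At most $L$ generations above $J$ there is an arc $J'$ which either equals $S$, or is a subarc of $S$ of marked generation that is not a starting arc. In both cases $|N_{J'}-N_S|<T+2c$. Each generation changes $N$ by at most $c$, so $|w|\le\Lambda$.

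\noindent Now suppose that $J$ is a starting arc. Since $g(a_i)=0$, \eqref{means} gives $|w-g(z_J)|\le2c$. Therefore $|g(z_J)|\ge T$, and Lemma \ref{oneside} gives $\re(\overline{\omega_i}\,w)\le-\kappa+2c=-2$. By (i), $\re(\overline{N_S}\,w)\le-|N_S|$, whence
$$|N_J|^2\le|N_S|^2-2|N_S|+\Lambda^2.$$
Thus $|N_J|\le|N_S|$ if $|N_S|\ge\Lambda^2/2$, and $|N_J|\le\Lambda^2/2+\Lambda$ otherwise. By induction, $|N_S|\le\Lambda^2/2+\Lambda$ for every starting arc. So $|N_I|\le\Lambda^2/2+2\Lambda$ for every $I$, $t$ and $j$.

\medskip

\noindent Let $u\in L^\infty(\T)$ be a weak-star cluster point, as $m\to\infty$, of the uniformly bounded functions
$$\Av\sum_{I\in\mathcal D^t_m}N_I\,\mathbf 1_I.$$
Fix $z\in\D$. By (ii), \eqref{psi} and the uniform convergence in Lemma \ref{block},
\begin{align*}
(1-|z|^2)u_+'(z)&=\Av\sum_{I\in\mathcal D^t}\gamma_I\,\Delta_Ig^I,\\
(1-|z|^2)\overline{u_-'(z)}&=\Av\sum_{I\in\mathcal D^t}\overline{\gamma_I}\,\Delta_Ig^I.
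\end{align*}
Starting arcs occur only in marked generations. So $g^I$ is one and the same function $g^*$ for all $I$ in the block $\mathcal Q$ of $z$. Replacing every $g^I$ by $g^*$ changes each of the two sums by at most $2c\Sigma$. By \eqref{haar}, the sums then become $(1-|z|^2)(g^*)'(z)$ and $0$. Since $\|f-g^*\|_{\Bl}\le\eps$, Lemma \ref{block} gives
$$\|f-u_+\|_{\Bl}\le\eps+C/\ell,\qquad\|u_-\|_{\Bl}\le C/\ell,$$
with $C$ absolute. By Lemma \ref{remove}, $\dist(f,\Hi)\le\eps+C/\ell$. Let $\ell\to\infty$ and then $\eps\to\eps_\infty(f)$.
\end{proof}

\medskip

\noindent In the ball, the natural counterpart of $h^\infty$ is the space of invariant Poisson integrals $\mathcal P[u]$ with $u\in L^\infty(\Sn)$. The natural seminorm is
$$\|F\|_*=\sup_{a\in\Bn}|\nabla(F\circ\varphi_a)(0)|,$$
where $\varphi_a$ is the involutive automorphism exchanging $0$ and $a$. On holomorphic functions it is equivalent to the Bloch seminorm \cite[Chapter 3]{ZhuBn}. The following example, which uses functions of one variable in the spirit of Ahern and Rudin \cite{AR}, shows that the first equality in Theorem \ref{infty} has no analogue in this setting.

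\begin{proposition}\label{ball}
If $n\ge2$, there is $f\in\Bl(\Bn)$ such that $\dist(f,\Hi)>0$, although $\inf\{\|f-\mathcal P[u]\|_*:u\in L^\infty(\Sn)\}=0$.
\end{proposition}

\begin{proof}
Let $BMO$ refer to the balls $Q$ of the metric $|1-\langle\zeta,\xi\rangle|^{1/2}$ on $\Sn$. The standard estimate
$$\int_{\Sn}\big|b\circ\varphi_a-\mathcal P[b](a)\big|\,d\sigma\le C\|b\|_{BMO}$$
gives $\|\mathcal P[b]\|_*\le C\|b\|_{BMO}$. Write $\zeta=(\zeta_1,\zeta')$. The quantity $|\zeta'|$ is comparable to the distance from $\zeta$ to the circle $\{\zeta'=0\}$. If $Q$ has radius $r$ and $0<\eta<1$, the set $Q\cap\{|\zeta'|<\eta r\}$ is covered by $O(\eta^{-2})$ balls of radius $C\eta r$, so its measure is at most $C\eta^{2n-2}\sigma(Q)$. It follows that $\log|\zeta'|\in BMO$.

\noindent Let $d_1=1$. Given $d_k$, put
$$\tau_k(\zeta)=\min\big\{1,\ t_k^{-1}\log^+(r_k/|\zeta'|)\big\},\qquad b_k(\zeta)=\zeta_1^{d_k}\tau_k(\zeta).$$
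The mean oscillation of $b_k$ on $Q$ is at most $C/t_k$ plus twice the product of the mean of $\tau_k$ on $Q$ and the oscillation of $\zeta_1^{d_k}$ on $Q$. The second factor is small if $Q$ is small. On the remaining balls the first factor is small if $r_k$ is small. So one can choose $t_k$ large and $r_k$ small such that
$$\|b_k\|_{BMO}+\|b_k\|_{L^1}\le2^{-k},$$
and also $r_k\le r_{k-1}e^{-t_{k-1}}$ when $k\ge2$. Then choose $d_{k+1}\ge2d_k$ so that $|\zeta_1|^{d_{k+1}}\le2^{-k}$ wherever $\tau_k<1$.

\noindent If $\tau_k(\zeta)<1$, then $\tau_l(\zeta)=0$ for all $l>k$. Hence $\sum_k|\zeta_1^{d_k}-b_k(\zeta)|\le2$ on $\Sn$. The lacunary series $f(z)=\sum_kz_1^{d_k}$ is a Bloch function, and the bounded functions
$$u_m=\sum_{k\ge1}(\zeta_1^{d_k}-b_k)+\sum_{k\le m}b_k$$
satisfy $f-\mathcal P[u_m]=\sum_{k>m}\mathcal P[b_k]$. Thus $\|f-\mathcal P[u_m]\|_*\le C2^{-m}$.

\noindent On the other hand, if $g\in\Hi(\Bn)$, the Taylor coefficient of order $d_k$ of $(f-g)(z_1,0,\dots,0)$ tends to $1$. By Cauchy's estimates this coefficient is at most $C\|f-g\|_{\Bl}$ in modulus. Therefore $\dist(f,\Hi)\ge1/C$.
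\end{proof}

\noindent The definition of $\eps_\infty(f)$ makes sense in $\Bn$, and the inequality $\eps_\infty(f)\le\dist(f,\Hi)$ remains true there. I do not know whether equality holds for $n\ge2$.

\end{document}
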